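# A Fourier series proof of Keyl's theorem on quantum fields on timelike curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keyl proved that a quantum field satisfying the microlocal spectrum condition can be smeared with distributions carried by timelike curves, and that the resulting operators have a common invariant dense domain. We prove the full theorem from one estimate, which says that a localized Fourier series converges absolutely in Hilbert space. No theorem on products, restrictions or pairings of distributions is used. The proof covers all compactly supported test distributions with spacelike wave front set.

## 1. Introduction

### Previous results

Borchers [1] showed that a Wightman field on Minkowski space becomes an operator after smearing in time alone. Keyl [7, Theorem 5.1, with the conclusions listed in Theorem 3.4] extended this to timelike curves in curved spacetime. He assumes the microlocal spectrum condition (μSC) of Brunetti, Fredenhagen and Köhler [2]. His theorem gives the operators, a common invariant domain inside the domains of their closures, and convergence of smooth approximations to all their products.

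Keyl's proof has two layers.

- He first extends the scalar $n$-point functions. This uses Hörmander's theorems on restrictions, tensor products, products and kernels, and two additional continuity results [7, A.5–A.10].
- He then recovers the operators through a double-sequence lemma, two Cauchy sequence arguments and a null-vector argument [7, B.1–B.5].

Strohmaier, Verch and Wollenberg [9] later developed wave front sets for Hilbert space valued distributions. Strohmaier and Witten [10] use these to observe that, on microlocally regular vectors, a field smeared in time is smooth in the spatial variables. This is the shortest earlier route I know. To reach Keyl's full statement along it, one needs a vector-valued restriction or pairing theorem, its continuity, and then a construction of the domain. For free fields and their Wick polynomials there is also a treatment by Drago and Pinamonti [5], again based on Hörmander's calculus.

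### What is new

We replace both layers by the formula

$$
\Phi(T_1)\cdots\Phi(T_n)\Omega=\sum_{\nu_1,\dots,\nu_n}T_1(\bar e_{\nu_1})\cdots T_n(\bar e_{\nu_n})\;\Phi(e_{\nu_1})\cdots\Phi(e_{\nu_n})\Omega .
$$

The $e_\nu$ are cut-off plane waves, chosen independently of the field and of $n$. At frequencies near the spacelike ones, the vectors on the right are small. At the other frequencies, the coefficients are small. So the series converges absolutely, and every limit in the theorem follows by dominated convergence.

Section 3 contains the whole proof. Beyond the background needed to state the theorem, it uses only Fourier series of smooth functions and the uniform boundedness principle. Section 4 matches our statement to Keyl's. Section 5 is an independent addition: the operators and their domain exist under a hypothesis on two-point functions alone.

The ingredients have precedents. Multiplying Fourier transforms that decay in complementary cones, after a quadratic partition of unity, is the classical way to pair scalar distributions; see [3, §2.2] and its references. Reading the norm of a vector-valued Fourier transform off a scalar one is from [9, Proposition 2.2]. The expansion is a "painless" expansion in the sense of [4], and wave front sets are studied through Fourier series in [8]. We do not invoke results from these four papers.

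## 2. Setting and statement

### Fields

Let $(M,g)$ be a time-oriented Lorentzian manifold of dimension $d$. Functions are identified with distributions through the metric volume. Causal and spacelike covectors are nonzero by convention.

A *hermitian quantum field* is a linear map $f\mapsto\Phi(f)$ from $\mathcal D(M)=C_c^\infty(M)$ to operators on a dense invariant subspace

$$D_0=\operatorname{span}\{\Phi(f_1)\cdots\Phi(f_n)\Omega : n\ge 0\}$$

of a Hilbert space $\mathcal H$. Its matrix elements are distributions, and $\Phi(\bar f)\subset\Phi(f)^*$. We do not need local commutativity.

As usual, $f_1\otimes\dots\otimes f_n\mapsto\Phi(f_1)\cdots\Phi(f_n)\Omega$ extends by the Schwartz kernel theorem to a continuous linear map $\Psi:\mathcal D(M^n)\to\mathcal H$. The $n$-point distributions $W_n(F)=\langle\Omega,\Psi(F)\rangle$ satisfy

$$\|\Psi(F)\|^2=W_{2n}(F^*\otimes F),\qquad F^*(x_1,\dots,x_n)=\overline{F(x_n,\dots,x_1)}. \tag{1}$$

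Our hypothesis is the following consequence of μSC (see Section 4).

**(H)** For every $n$, each point $(x_1,\xi_1;\dots;x_n,\xi_n)$ of $\operatorname{WF}(W_n)$ has at least one causal entry $\xi_i$.

### Wave front sets

Write $\langle\xi\rangle=1+|\xi|$. A function *decays* on a set if it is $O(\langle\xi\rangle^{-N})$ there for every $N$. Fourier transforms use the kernel $e^{-2\pi i\xi\cdot x}$.

Let $\Lambda$ be a closed cone in the cotangent bundle minus its zero section. We use the standard descriptions of $\mathcal D'_\Lambda$ and its convergence [6, Lemma 8.2.1 and Definition 8.2.2].

- **(W1)** $\operatorname{WF}(u)\subset\Lambda$ means that $\widehat{\phi u}$ decays on $V$ whenever $\phi$ is a test function supported in a chart and $V$ is a closed cone with $(\operatorname{supp}\phi\times V)\cap\Lambda=\emptyset$.
- **(W2)** $u_l\to u$ in $\mathcal D'_\Lambda$ means that $u_l\to u$ weakly and that $\sup_l|\widehat{\phi u_l}|$ decays on $V$ for all such $\phi$ and $V$.

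Every compactly supported $u$ with $\operatorname{WF}(u)\subset\Lambda$ is a limit in $\mathcal D'_\Lambda$ of test functions supported in a fixed compact set. This is ordinary mollification [6, Theorem 8.2.3]. It ensures that the approximating sequences in the theorem exist.

### The theorem

A *spacelike cone* is a closed cone $\Gamma\subset T^*M\setminus0$, possibly empty, consisting of spacelike covectors. Put

$$\Gamma_n=(\Gamma\cup0)^n\setminus0\subset T^*M^n .$$

Let $\mathcal T$ be the space of compactly supported distributions on $M$ whose wave front set is a spacelike cone.

Let $K\subset M$ be compact and let $\Gamma$ be a spacelike cone. A sequence $F_l\to F$ of distributions on $M^n$ is *$(K,\Gamma)$-admissible* in either of two cases:

- **(i)** The $F_l$ are supported in $K^n$, and $F_l\to F$ in $\mathcal D'_{\Gamma_n}$.
- **(ii)** $F_l=T_{1,l}\otimes\dots\otimes T_{n,l}$ and $F=T_1\otimes\dots\otimes T_n$, where the $T_{i,l}$ are supported in $K$ and $T_{i,l}\to T_i$ in $\mathcal D'_\Gamma$.

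For $n=1$ the cases coincide. We say that $F_l\to F$ *admissibly* if this holds for some $(K,\Gamma)$. By taking unions, any finite collection of admissible sequences has a common pair $(K,\Gamma)$.

**Theorem 1.** *Assume (H).*

**(a)** *Let $T\in\mathcal T$, and let test functions $f_l$ converge admissibly to $T$. For every $u\in D_0$ the norm limit $\Phi(T)u:=\lim_l\Phi(f_l)u$ exists and is independent of the sequence. Moreover $\Phi(\bar T)\subset\Phi(T)^*$, so $\Phi(T)$ is closable.*

**(b)** *There is a subspace $D\supset D_0$ that lies in the domain of every closure $\overline{\Phi(T)}$, $T\in\mathcal T$, and is invariant under all of them.*

**(c)** *Let $T_1,\dots,T_n\in\mathcal T$, and let $F_l\in\mathcal D(M^n)$ converge admissibly to $T_1\otimes\dots\otimes T_n$. Then, in norm,*

$$\Psi(F_l)\longrightarrow\overline{\Phi(T_1)}\cdots\overline{\Phi(T_n)}\,\Omega .$$

## 3. Proof of Theorem 1

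### Step 1. The expansion

Fix $(K,\Gamma)$. Each $x_0\in K$ has a chart $U$, with image in the open unit cube and volume element $dx$, and a closed cone $C\subset\mathbb R^d$ containing $0$, such that

$$\Gamma_x\subset C\setminus\{0\}\subset\{\text{spacelike covectors at }x\}\qquad(x\in U). \tag{2}$$

Indeed, replacing the first coordinate by $\int\sqrt{|\det g|}\,dx^1$ normalizes the volume. Let $C$ be the cone over a compact neighbourhood of $\Gamma_{x_0}\cap S^{d-1}$ within the open set of spacelike directions at $x_0$. Since $\Gamma$ is closed and $g$ is continuous, both inclusions persist near $x_0$. Now shrink and translate the chart.

Cover $K$ by finitely many such charts $U_p$, with cones $C_p$. Choose real $\chi_p\in\mathcal D(U_p)$ with $\sum_p\chi_p^2=1$ on $K$. For $\mathbf p=(p_1,\dots,p_n)$ and $k=(k_1,\dots,k_n)\in(\mathbb Z^d)^n$, put

$$\chi_{\mathbf p}=\chi_{p_1}\otimes\dots\otimes\chi_{p_n},\qquad e_{\mathbf p,k}(x)=\chi_{\mathbf p}(x)\,e^{2\pi ik\cdot x}.$$

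Let $F$ be a test function supported in $K^n$. Expand $\chi_{\mathbf p}F$ in a Fourier series on the unit cube, multiply by $\chi_{\mathbf p}$, and sum over $\mathbf p$. This gives

$$F=\sum_{\mathbf p,k}F(\bar e_{\mathbf p,k})\,e_{\mathbf p,k}\qquad\text{in }\mathcal D(M^n). \tag{3}$$

### Step 2. The estimate

**Lemma.** *If $F_l\to F$ is $(K,\Gamma)$-admissible, then*

$$\sum_{\mathbf p,k}\ \sup_l|F_l(\bar e_{\mathbf p,k})|\ \|\Psi(e_{\mathbf p,k})\|<\infty .$$

*Proof.* Fix one of the finitely many $\mathbf p$. The summand is $A(k)B(k)$, where

$$A(k)=\sup_l|\widehat{\chi_{\mathbf p}F_l}(k)|,\qquad B(k)=\|\Psi(e_{\mathbf p,k})\|.$$

Put $\omega=\chi_{\mathbf p}^*\otimes\chi_{\mathbf p}$ and $Jk=(k_n,\dots,k_1,-k_1,\dots,-k_n)$. By (1),

$$B(k)^2=\widehat{\omega W_{2n}}(Jk).$$

Thus $B$ is polynomially bounded. So is $A$: by uniform boundedness, a weakly convergent sequence of distributions obeys a single $C^m$ estimate on each compact set.

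Let $C=C_{p_1}\times\dots\times C_{p_n}$. For $\varepsilon>0$, cover $\mathbb R^{dn}$ by the two closed cones

$$V_\varepsilon=\{\xi:\operatorname{dist}(\xi,C)\le\varepsilon|\xi|\},\qquad V'_\varepsilon=\{\xi:\operatorname{dist}(\xi,C)\ge\varepsilon|\xi|\}.$$

*$B$ decays on $V_\varepsilon$ for small $\varepsilon$.* If $\xi\in C$, then by (2) every entry of $J\xi$ is zero or spacelike over $\operatorname{supp}\omega$. By (H), $\operatorname{supp}\omega\times JC$ misses $\operatorname{WF}(W_{2n})$. The wave front set is closed and conic, while $\operatorname{supp}\omega$ and the unit sphere are compact. Hence $\operatorname{supp}\omega\times JV_\varepsilon$ also misses it for small $\varepsilon$. Apply (W1).

*$A$ decays on $V'_\varepsilon$ for every $\varepsilon$.* We have $V'_\varepsilon\cap C=\{0\}$, so $\operatorname{supp}\chi_{\mathbf p}\times V'_\varepsilon$ misses $\Gamma_n$ by (2). In case (i), apply (W2).

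In case (ii), $A(k)\le\prod_iA_i(k_i)$, where each $A_i=\sup_l|\widehat{\chi_{p_i}T_{i,l}}|$ is polynomially bounded. Since $\operatorname{dist}(k,C)\le\sum_i\operatorname{dist}(k_i,C_{p_i})$, every $k\in V'_\varepsilon$ has an index $i$ with

$$|k_i|\ \ge\ \operatorname{dist}(k_i,C_{p_i})\ \ge\ \tfrac{\varepsilon}{n}|k|\ \ge\ \tfrac{\varepsilon}{n}|k_i|.$$

By case (i) in one variable, that factor is $O(\langle k_i\rangle^{-N})=O(\langle k\rangle^{-N})$ for every $N$. So $A$ decays on $V'_\varepsilon$.

Therefore $AB$ decays on all of $\mathbb Z^{dn}$, and it is summable. ∎

For the terms and the limit of any $(K,\Gamma)$-admissible sequence, the series

$$S(F)=\sum_{\mathbf p,k}F(\bar e_{\mathbf p,k})\,\Psi(e_{\mathbf p,k})$$

thus converges absolutely. Dominated convergence and (3) give

$$S(F_l)\to S(F),\qquad\qquad S=\Psi\ \text{ on test functions supported in }K^n. \tag{4}$$

### Step 3. The operators

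**(a)** By linearity, take $u=\Psi(h)$ with $h=h_1\otimes\dots\otimes h_m$ a product of test functions. Choose a pair $(K,\Gamma)$ for $f_l\to T$ such that $K$ contains the supports of the $h_i$. Then $f_l\otimes h\to T\otimes h$ is admissible of type (ii), so (4) gives

$$\Phi(f_l)\Psi(h)=\Psi(f_l\otimes h)\longrightarrow S(T\otimes h). \tag{5}$$

Two approximating sequences can be treated with the same $(K,\Gamma)$ and the same $S$. They therefore give the same limit.

Also $\bar f_l\to\bar T$ admissibly, with cone $-\Gamma$. Passing to the limit in $\langle\Phi(\bar f_l)u,v\rangle=\langle u,\Phi(f_l)v\rangle$ gives $\Phi(\bar T)\subset\Phi(T)^*$.

**(b)** Given $T_1,\dots,T_n\in\mathcal T$, choose test functions $f_{i,l}\to T_i$ converging admissibly. Let $(K,\Gamma)$ be any pair common to these sequences. We show by induction on $n$ that the left side of

$$\overline{\Phi(T_1)}\cdots\overline{\Phi(T_n)}\,\Omega=S(T_1\otimes\dots\otimes T_n) \tag{6}$$

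is defined and that equality holds.

For $n=1$ this is (5) with $u=\Omega$. For $n>1$, put $G_l=f_{2,l}\otimes\dots\otimes f_{n,l}$. Then $\Psi(G_l)\in D_0$, and (4) and (5) give

$$
\begin{aligned}
\Psi(G_l)&\longrightarrow S(T_2\otimes\dots\otimes T_n),\\
\Phi(T_1)\Psi(G_l)=S(T_1\otimes G_l)&\longrightarrow S(T_1\otimes\dots\otimes T_n).
\end{aligned}
$$

By the definition of closure, the first limit lies in the domain of $\overline{\Phi(T_1)}$ and is mapped to the second. This proves (6). Let $D$ be the span of $\Omega$ and all the vectors (6). It has the required properties.

**(c)** Choose the pair $(K,\Gamma)$ in (b) so that it also serves the sequence $F_l$. Then (4) and (6) give the assertion. ∎

## 4. Theorem 1 contains Keyl's theorem

**The hypothesis.** Under μSC [7, Definition 2.1], each point of $\operatorname{WF}(W_n)$ comes from a finite graph on $\{1,\dots,n\}$. An edge joining $i<j$ contributes a future-directed causal covector to $\xi_i$ and a past-directed one to $\xi_j$. Each entry is the sum of its contributions. At the least vertex that meets an edge, the entry is a nonempty sum of future-directed causal covectors, so it is causal. Hence (H) holds.

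**The test distributions.** Keyl's class consists of $\mathcal D(M)$ together with compactly supported distributions on timelike curves whose wave front set is conormal to the curve [7, Definition 4.3]. A nonzero covector that annihilates a timelike vector is spacelike. So this class lies in $\mathcal T$.

For the explicit distributions

$$T(f)=\sum_{|\alpha|\le m}\int a_\alpha(t)\,\partial_x^\alpha f(t,0)\,dt,\qquad a_\alpha\in\mathcal D(\mathbb R),$$

conormality can be seen directly. The transform $\widehat{\phi T}(\tau,\xi)$ is a polynomial in $\xi$ with coefficients that decay in $\tau$. It therefore decays on every cone $|\tau|\ge\varepsilon|\xi|$.

**The cone conditions.** For $\mathbf T=T_1\otimes\dots\otimes T_n$, Keyl's cone is $\Gamma(\mathbf T)=\big(\prod_i(\operatorname{WF}(T_i)\cup0)\big)\setminus0$. It lies in $\Gamma_n$ for $\Gamma=\bigcup_i\operatorname{WF}(T_i)$. By (H), $-\Gamma_n$ misses $\operatorname{WF}(W_n)$. This is his extendibility condition [7, Definition 3.2].

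His Definition 3.1 also asks for a closed cone $\Sigma$ that misses $-\Gamma$ and contains the wave front sets of all matrix elements of $\Phi$. The causal cone will do, by the following remark.

*Remark.* The property in (H) survives when some slots of $W_n$ are filled with fixed test functions. We may assume these are supported in charts. The localized Fourier transform of the resulting distribution is then that of $W_n$, at frequency zero in the filled slots. A point with no causal entry, padded with these zeros, lies outside $\operatorname{WF}(W_n)$. Since the supports are compact, the same holds on a conic neighbourhood of the point, and (W1) gives decay there.

**The conclusions.** Parts (a), (b) and (c) give the three assertions of [7, Theorem 3.4]. In (c) the approximants need not be tensor products, and the $T_i$ may lie on different, possibly intersecting, curves. Taking the inner product of (c) with $\Omega$ gives the extension of the $n$-point functions in [7, Proposition 3.3].

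**Supports.** We require approximating sequences to be supported in a fixed compact set. Keyl uses this too, in the proof of his Theorem A.9, although his statements omit it. It cannot be dropped. For the free field in the Minkowski vacuum, let $h_l$ be translates of one test function escaping to infinity. Then $h_l\to0$ in every $\mathcal D'_\Gamma$, while $\|\Phi(h_l)\Omega\|$ is constant and in general nonzero.

## 5. An addition: two-point functions suffice

The series also allows a weaker hypothesis. I have not found the following statement in the literature. By the Remark, its hypothesis follows from (H).

**Theorem 2.** *For $u\in D_0$ let $w_u(f\otimes h)=\langle u,\Phi(f)\Phi(h)u\rangle$. Suppose that, for every $u\in D_0$, each point of $\operatorname{WF}(w_u)$ has a causal entry. Then (a) and (b) hold, and (c) holds for sequences of type (ii).*

*Proof.* For these assertions Step 3 uses only sequences of type (ii), so it suffices to prove the Lemma for them. Fix $\mathbf p$ and put

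$$a_{i,k}=\Big(\sup_l|T_{i,l}(\bar e_{p_i,k})|\Big)\,e_{p_i,k}\qquad(k\in\mathbb Z^d).$$

Every $C^m$ norm of $a_{i,k}$ is polynomially bounded in $k$. The proof of the Lemma for $n=1$, with $u,w_u$ in place of $\Omega,W_2$, shows that $\|\Phi(a_{i,k})u\|$ decays in $k$ for each $u\in D_0$.

The summand in the Lemma is at most $\|\Phi(a_{1,k_1})\cdots\Phi(a_{n,k_n})\Omega\|$. We show by induction that this decays on $\mathbb Z^{dn}$. The case $n=1$ has just been done. For $n>1$ write

$$k=k_1,\quad q=(k_2,\dots,k_n),\quad v_q=\Phi(a_{2,k_2})\cdots\Phi(a_{n,k_n})\Omega,\quad b=\|\Phi(a_{1,k})v_q\|.$$

Fix $N$, and consider the maps

$$(h_2,\dots,h_n)\mapsto\langle k\rangle^N\Phi(a_{1,k})\Phi(h_2)\cdots\Phi(h_n)\Omega\qquad(k\in\mathbb Z^d).$$

They form a pointwise bounded family of continuous multilinear maps on the Fréchet spaces of test functions supported in $\operatorname{supp}\chi_{p_i}$. By uniform boundedness they are equicontinuous. Hence, for some $r(N)$,

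$$b\le c_N\,\langle k\rangle^{-N}\langle q\rangle^{r(N)}.$$

On the other hand, hermiticity and the Cauchy–Schwarz inequality give

$$b^2\le\|v_q\|\,\|\Phi(\bar a_{1,k})\Phi(a_{1,k})v_q\|.$$

The first factor decays in $q$ by induction. The second is polynomially bounded in $(k,q)$ because $\Psi$ is continuous. So there is an $m$ such that $b^2\le c'_L\langle k\rangle^{m}\langle q\rangle^{-L}$ for every $L$. Multiplying the two bounds,

$$b^3\le c_Nc'_L\,\langle k\rangle^{m-N}\langle q\rangle^{r(N)-L}.$$

Choosing first $N$ and then $L$ large proves the decay. ∎
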